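# The square-root threshold for Rubin's criterion, and two-site localization of reinforced branching walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a generalized Pólya urn that receives $\sigma_n$ balls at step $n$ and then holds $\tau_n$ balls. Schapira proved Rubin's fixation criterion for bounded $\sigma_n$. We prove that the criterion holds for all non-decreasing weights if and only if $\sigma_n=O(\sqrt{\tau_n})$. For the vertex reinforced branching random walk, we prove two-site localization on finite complete bipartite graphs for all reciprocally summable non-decreasing weights, and show that finite offspring variance is necessary. On $\mathbb Z$ we prove the conjectured two-site localization for polynomial and for exponential weights.

## 1. Introduction

A *weight* is a non-decreasing function $w:\{0,1,\dots\}\to(0,\infty)$. It is *strong* if $\sum_k 1/w(k)<\infty$.

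**The urn.** There are $d\ge2$ colours, with counts $X_i(n)$ and an arbitrary initial composition. At step $n+1$ we add $\sigma_{n+1}\ge1$ balls. Each independently has colour $i$ with probability proportional to $w(X_i(n))$. Put $\tau_n=\sum_iX_i(n)$. *Fixation* means that only one colour is drawn infinitely often.

**The branching walk (VRBRW).** Let $\mu$ be an offspring law with mean $1$ and variance $s^2\in(0,\infty]$. In Kesten's tree, each generation has one *spine* particle, with offspring law $i\mu(i)$, and one of its children is the next spine particle. All other particles are *normal* and have offspring law $\mu$. Let $P_n$ be the size of generation $n$.

The particles live on a connected, locally finite graph. Let $p_n(x)$ be the number of generation-$n$ particles at $x$, and $Z_n=\sum_{k\le n}p_k$. Each child of a generation-$n$ particle at $x$ independently jumps to $y\sim x$ with probability
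$$Q_n(x,y)=\frac{w(Z_n(y))}{\sum_{y'\sim x}w(Z_n(y'))}.$$
Let $\mathcal R'$ be the set of vertices visited infinitely often.

### Previous results

*Rubin's criterion* says that fixation has probability $1$ if $w$ is strong, and $0$ otherwise. For two colours it was proved by Rubin for $\sigma_n=1$ [3], by Launay for constant $\sigma_n$ [4], and by Schapira for bounded $\sigma_n$ [8, Theorem 1.1].

Unbounded batches had been treated only for special weights.

- For $w(n)=n^\alpha$ with $\alpha>1$ and two colours, Sidorova [9] proved fixation when $\tau_{n+1}=O(\tau_n)$ and $\sigma_n$ is bounded or tends to infinity. She also analysed faster growth. Ruszel and Thacker [7] treat several colours when the feedback depends on proportions.
- Schapira [8] treats certain rapidly growing weights, in particular $w(n)=e^{cn^\alpha}$ with $\sigma_n=n^\beta$ and $\beta>(1-\alpha)/\alpha$.

For the VRBRW on $\mathbb Z$ with $s^2<\infty$ and $w$ strong, Schapira proved that the range is a.s. finite and that $\mathbb P(|\mathcal R'|=2)>0$ [8, Proposition 1.1]. He conjectured that this probability is $1$, as it is without branching (see [2]). He proved this only on the graph $\{-1,0,1\}$ with $w(n)=e^{cn}$, and left open the extension to $\mathbb Z$ even for that weight.

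### New results

**Theorem 1.** *Let $d\ge2$.*

*(a) If $\sigma_n=O(\sqrt{\tau_n})$, then fixation is almost sure for every strong weight. For every other weight, a.s. all colours are drawn infinitely often.*

*(b) If $\sigma_n/\sqrt{\tau_n}$ is unbounded, then for every $\varepsilon>0$ and every function $g$ there is a weight $w\ge g$ for which, with probability at least $1-\varepsilon$, all colours are drawn infinitely often.*

Thus for $\sigma_n=\lceil n^\beta\rceil$, Rubin's criterion holds for all weights exactly when $\beta\le1$. Part (b) also shows that the condition $\sum_n\sigma_{n+1}/w(\lceil\tau_n/2\rceil)<\infty$, suggested in [8], does not imply fixation even for $\sigma_n=n^2$. For doubly exponential batches, its failure already follows from [9].

Regular weights allow much larger batches. The next result covers $e^{cn^\alpha}$ with polynomial batches, with no restriction on the exponents.

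**Theorem 2.** *If $w(n)/n^a$ is eventually non-decreasing for some $a>1$, and $\tau_{n+1}=O(\tau_n)$, then fixation is almost sure.*

**Theorem 3.** *(a) If $s^2<\infty$ and $w$ is strong, then $|\mathcal R'|=2$ a.s. on every finite complete bipartite graph, in particular on $\{-1,0,1\}$.*

*(b) If $s^2=\infty$, there is a strong weight for which the walk started at $0$ has $\mathbb P(\mathcal R'=\{-1,0,1\})>0$, both on $\{-1,0,1\}$ and on $\mathbb Z$.*

**Theorem 4.** *Let $s^2<\infty$. On $\mathbb Z$, we have $|\mathcal R'|=2$ a.s. under either of these conditions:*

- **(P)** *for some $1<a\le b$ and $c,C>0$, we have $c(m/n)^a\le w(m)/w(n)\le C(m/n)^b$ whenever $m\ge n\ge1$;*
- **(E)** $\liminf_n w(n+1)/w(n)>1$.

*Under (P), on any locally finite graph, $\mathcal R'$ is a.s. a clique on the event that the range is finite.*

Condition (P) includes every weight comparable to $n^\alpha$, or regularly varying of index $\alpha$, with $\alpha>1$. We do not settle the conjecture on $\mathbb Z$ for all strong weights. For instance, $n\log^2n$ and $e^{\sqrt n}$ are not covered.

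Our urn proof modifies the exponential embedding of [3, 8] by attaching clocks to ranks instead of colours. The proof under (P) uses Poisson-equation averaging, as in Benaïm [1], and comparison with a perturbed walk, an idea of Tarrès [10]. The comparison is made through a monotone indefinite quadratic form, a device familiar from hyperbolic dynamics.

Throughout, $\mathcal F_n$ is the history up to time $n$, including the identity of the spine. We repeatedly use Lévy's law: $\mathbb P(E\mid\mathcal F_n)\to1$ a.s. on $E$.

## 2. Fixation of the urn

Let $w$ be strong. Define
$$\Delta(M)=\max\{\sigma_{n+1}:\tau_n\le M\},\qquad \max\emptyset=0.$$
Let $J_N\ge N$ be an integer random variable with $\mathbb P(J_N\ge j)=w(N)/w(j)$ for $j\ge N$, and set
$$\Gamma(N)=\mathbb E\,\Delta(dJ_N).$$
Since $J_N$ is stochastically increasing in $N$, the function $\Gamma$ is non-decreasing. Also $\Gamma(N)\ge\Delta(N)$.

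**Proposition 5.** *If $\liminf_N\Gamma(N)/\sqrt N<\infty$, then fixation is almost sure.*

We begin with a reduction. Suppose that fixation fails with positive probability. Then there are $k\ge2$ *active* colours, a time $n_0$ and a composition at that time with the following property. With positive probability, only active colours are drawn afterwards, each infinitely often. We may assume that at time $n_0$ the active counts exceed the other counts and any prescribed constant.

Forbidding the inactive colours increases the probability of each finite sequence of active draws. It therefore suffices to show that, in the urn so modified, the event
$$\mathcal C=\{\text{all active colours are drawn infinitely often}\}$$
is null. Let $r_n$ and $b_n$ be the largest and smallest active counts, for $n\ge n_0$. Note that $\tau_n\le dr_n$.

**Lemma 6.** *We have $\mathbb P(\mathcal C\mid\mathcal F_n)\le35/36$ whenever*
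$$\sum_{j=b_n}^{r_n-1}\frac{w(r_n)}{w(j)}\ge\Gamma(r_n).\tag{1}$$
*In particular, this holds if $r_n-b_n\ge\Gamma(r_n)$.*

*Proof.* Write $r=r_n$ and $b=b_n$. Take $k$ independent unit Poisson clocks, one for each rank. At the start of each step, rank the active colours by count, breaking ties by index. Run each clock at speed equal to the weight of the colour holding its rank, keeping speeds fixed during the step. Each ring adds a ball of that colour, and the step ends when the batch is complete. By lack of memory, this constructs the urn after time $n$.

Let $\Theta$ be the total duration of all steps. Denote the successive unit exponential gaps of the top clock by $\xi_r,\xi_{r+1},\dots$, and those of the bottom clock by $\xi'_b,\xi'_{b+1},\dots$.

In each step, the minimum increases by at most the number of bottom rings. So when the bottom clock has rung $j-b$ times, its speed is at most $w(j)$. On $\mathcal C$ it rings infinitely often, and hence
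$$\Theta\ge\Theta^-:=\sum_{j\ge b}\frac{\xi'_j}{w(j)}\qquad\text{on }\mathcal C.$$

In each step, the maximum increases by at least the number of top rings. Put $F(M)=M+\Delta(dM)$. If the top clock has rung $j-r$ times at a moment inside step $m+1$, then $j<r_m+\sigma_{m+1}\le F(r_m)$. Its speed is therefore at least $w(\psi(j))$, where $\psi(j)=\min\{M\ge r:F(M)>j\}$. Thus
$$\Theta\le\Theta^+:=\sum_{j\ge r}\frac{\xi_j}{w(\psi(j))}.$$
Since $w(r)/w(\psi(j))=\mathbb P(F(J_r)>j)$,
$$w(r)\,\mathbb E\Theta^+=\mathbb EF(J_r)-r=\sum_{j>r}\frac{w(r)}{w(j)}+\Gamma(r).$$
So (1) gives $\mathbb E\Theta^+\le\mathbb E\Theta^-<\infty$.

Let $Y$ be $\Theta^--\Theta^+$ minus its mean. It is a linear combination of independent centred exponentials, so $\mathbb EY^4\le9(\mathbb EY^2)^2$. By Cauchy–Schwarz and Hölder,
$$\mathbb P(Y>0)\ge\frac{(\mathbb E|Y|)^2}{4\,\mathbb EY^2}\ge\frac{(\mathbb EY^2)^2}{4\,\mathbb EY^4}\ge\frac1{36}.$$
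If $Y>0$, then $\Theta^->\Theta^+$, and $\mathcal C$ fails. ∎

**Lemma 7.** *For each $K$ there is $c_K>0$ such that, for every $n\ge n_0$ and all sufficiently large $m$,*
$$\mathbb P(r_m-b_m\ge K\sqrt{\tau_m}\mid\mathcal F_n)\ge c_K.$$

*Proof.* In each step, $r-b$ increases by at least the number of top-colour balls minus the number of bottom-colour balls. Each ball has the top colour with probability at least $1/k$, and the bottom colour with probability at most $1/k$. Hence $r_m-b_m$ stochastically dominates a sum of $\tau_m-\tau_n$ independent variables equal to $\pm1$ with probability $1/k$ each, and to $0$ otherwise. Apply the central limit theorem. ∎

*Proof of Proposition 5.* Fix $K$ such that $\Gamma(N)\le K\sqrt N$ for infinitely many $N$. For a large such $N$, let $m$ be the last step with $\tau_m\le N$. Then $\tau_m\ge N-\Delta(N)\ge N/4$, so $\Gamma(r_m)\le 2K\sqrt{\tau_m}$. Lemmas 6 and 7 give $\mathbb P(\mathcal C\mid\mathcal F_n)\le1-c_{2K}/36$ for every $n\ge n_0$. By Lévy's law, $\mathcal C$ is null. ∎

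**Corollary 8.** *Let $(\sigma_n)$ be random, sampled before the urn is run. If $\mathbb E\Delta(M)\le C\sqrt M$ for all $M\ge1$, then fixation is almost sure for every strong weight.*

*Proof.* A strong weight satisfies $j/w(j)\to0$. So there are infinitely many $N$ with $j/w(j)\le N/w(N)$ for all $j\ge N$. For these $N$ we have $\mathbb P(J_N\ge j)\le N/j$, and therefore $\mathbb E\sqrt{J_N}\le2\sqrt N$. Averaging over the batches gives $\mathbb E\Gamma(N)\le2C\sqrt{dN}$. By Fatou's lemma, Proposition 5 applies to almost every batch sequence. ∎

*Proof of Theorem 1(a).* The hypothesis implies $\tau_{n+1}/\tau_n\to1$, so $\Delta(M)=O(\sqrt M)$. Corollary 8 handles strong weights.

Otherwise, $\sum_n\sigma_{n+1}/w(\tau_n)\ge\sum_{j\ge\tau_0}1/w(j)=\infty$. Each ball of step $n+1$ has any given colour with conditional probability at least $w(0)/(d\,w(\tau_n))$. The conditional Borel–Cantelli lemma finishes the proof. ∎

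*Proof of Theorem 2.* Make the reduction above, with all active counts in the range where $w(j)/j^a$ is non-decreasing. We have $\Delta(M)=O(M)$ and $\mathbb P(J_r\ge j)\le(r/j)^a$, so $\Gamma(r)\le Cr$. The left side of (1) is at least $r_n\log(r_n/b_n)$. By Lemma 6 and Lévy's law, $r_n/b_n$ is a.s. bounded on $\mathcal C$.

From now on, let $\tau_n$ count only active balls. Put $x_i=X_i(n)/r_n$ and $\rho_n=r_n/\tau_n$. The probability $\pi_n$ of drawing the top colour satisfies
$$\pi_n\ge\frac1{\sum_i x_i^a}\ge\frac1{\sum_i x_i}=\rho_n.$$
Moreover,
$$\rho_{n+1}-\rho_n\ge\frac{\sigma_{n+1}}{\tau_{n+1}}(\pi_n-\rho_n)+\epsilon_{n+1},$$
where the $\epsilon_n$ are martingale differences with conditional variances at most $\sigma_n/\tau_n^2$. The sum of these bounds over $n>m$ is at most $1/\tau_m$.

It follows that $\rho_n$ converges and that the drift terms are summable. Since $\sum\sigma_n/\tau_n=\infty$, we have $\sum_i(x_i-x_i^a)\to0$ along a subsequence. On $\mathcal C$ the $x_i$ are bounded below, so this forces $\lim\rho_n=1/k$.

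However, $r_m-b_m\ge2k\sqrt{\tau_m}$ implies $\rho_m\ge1/k+2/\sqrt{\tau_m}$. Chebyshev's inequality then gives $\lim\rho_n>1/k$ with conditional probability at least $3/4$. By Lemma 7 and Lévy's law, $\mathcal C$ is null. ∎

## 3. Sharpness

**Lemma 9.** *Let $(\sigma_n)$ be possibly random, sampled in advance. Suppose that for every $K$,*
$$\liminf_{a\to\infty,\ a\in\mathbb N}\ \mathbb P\big(\exists n:\ |\tau_n-da|\le K\sqrt a\big)=0.\tag{2}$$
*Then the conclusion of Theorem 1(b) holds, with a deterministic weight.*

*Proof.* First colour all added balls independently and uniformly. Call a level $a$ *good* if, at the end of every step, the $d$ counts are either all below $a$ or all at least $a$.

Let $t^\pm=\lfloor da\pm K\sqrt a\rfloor$. For large $a$, Chebyshev's inequality shows that the following holds with probability at least $1-C_d/K^2$: all counts are below $a$ when there are $t^-$ balls, and all are at least $a$ when there are $t^+$ balls. If also no $\tau_n$ lies within $K\sqrt a$ of $da$, then $a$ is good.

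By (2), we can thus choose $\tau_0<a_1<a_2<\cdots$ so that all these levels are good with probability at least $1-\varepsilon$. Put $a_0=0$, and take any weight $w\ge g$ that is constant on each $[a_j,a_{j+1})$. Couple the urn to the uniform colouring for as long as all colours have equal weight. If all the levels are good, the two processes agree forever, so every colour is drawn infinitely often. ∎

*Proof of Theorem 1(b).* Take $a=\lfloor(\tau_{n-1}+\tau_n)/(2d)\rfloor$ along a subsequence with $\sigma_n/\sqrt{\tau_n}\to\infty$. Every $\tau_m$ is at distance at least $\sigma_n/2-d$ from $da$, so (2) holds. ∎

## 4. Kesten's tree and Theorem 3

Let $\nu_M$ be the first $n$ at which the sums of $P_k$ over even $k\le n$ and over odd $k\le n$ both exceed $M$. Then $\nu_M\le2M+1$.

**Lemma 10.** *If $s^2<\infty$, then $\mathbb E[\nu_M+\max_{n\le\nu_M}P_n]\le C\sqrt M$ for $M\ge1$. If $s^2=\infty$, then $\nu_M/\sqrt M\to0$ in probability.*

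*Proof.* We use two standard facts; see [5]. The law of $(P_0,\dots,P_n)$ has density $P_n$ with respect to the ordinary Galton–Watson law $\mathbb P_{GW}$. Also $\gamma_n:=\mathbb P_{GW}(P_n>0)$ satisfies $n\gamma_n\to2/s^2$, including when $s^2=\infty$. In particular, $\mathbb E[1/P_n]=\gamma_n$.

For $n\ge4$, the interval $[n/2,n]$ contains at least $n/8$ integers of each parity. If $\nu_M>n$, Cauchy–Schwarz therefore gives $\sum_{n/2\le k\le n}1/P_k\ge n^2/(64M)$. Hence
$$\mathbb P(\nu_M>n)\le\frac{64M}{n^2}\sum_{n/2\le k\le n}\gamma_k.$$
The last sum is bounded, and tends to $0$ if $s^2=\infty$. This proves both assertions about $\nu=\nu_M$.

Now let $s^2<\infty$, and cap $\nu$ at $2M+1$ under $\mathbb P_{GW}$. Doob's inequality gives
$$\mathbb E\max_{n\le\nu}P_n=\mathbb E_{GW}\Big[P_\nu\max_{n\le\nu}P_n\Big]\le2\,\mathbb E_{GW}P_\nu^2=2\,\mathbb EP_\nu=2(1+s^2\mathbb E\nu).$$
The last equality holds because $P_n-s^2n$ is a $\mathbb P$-martingale. ∎

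*Proof of Theorem 3.* (a) Given the tree, the local times on each side of the graph form an urn. Its batches are $P_1,P_3,\dots$ or $P_2,P_4,\dots$. In both cases $\Delta(M)\le\max_{n\le\nu_M}P_n$. By Corollary 8, exactly one vertex on each side is visited infinitely often.

(b) On $\{-1,0,1\}$, the local times at $\pm1$ form an urn with $\sigma_n=P_{2n-1}$. For large $M$, at most $C_K(\nu_{5M}+1)\sqrt M$ integers $a\in[M,2M]$ satisfy $|\tau_n-2a|\le K\sqrt a$ for some $n$. By Lemma 10, the expected proportion of such integers tends to $0$. So (2) holds.

Apply Lemma 9 with $g(k)\ge k^2$ so large that $\mathbb P(P_{2k}>2^{-k}g(k))\le2^{-k}$. This proves the claim on three sites.

The law of the walk on $\mathbb Z$, restricted to never visiting $\pm2$, has density
$$\prod_{k\ge1}\Big(1+\frac{w(0)}{w(Z_{2k-1}(0))}\Big)^{-P_{2k}}$$
with respect to the three-site law. This is a.s. positive, since $Z_{2k-1}(0)\ge k$ and $\sum_kP_{2k}/w(k)<\infty$ a.s. ∎

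## 5. Reduction of Theorem 4

From now on $s^2<\infty$. On $\mathbb Z$ the range is a.s. finite by [8, Proposition 1.1].

If the range is finite, then from some generation $n_0$ onwards all particles lie in $\mathcal R'$. Only the spine particle of that generation has infinitely many descendants. So $\mathcal R'$ is connected, and it has at least two vertices.

As in Section 2, forbidding jumps out of a fixed set increases the probability of every finite trajectory inside it. It therefore suffices to prove the following.

**Claim.** *Let $V$ be a finite connected graph that is not complete. Start the walk on $V$ at generation $n_0$, from any particle configuration and local times $Z_{n_0}\ge p_{n_0}$. Under (E), assume also that $V$ is a path and that all initial particles have the same parity. Then*
$$\mathcal E=\{Z_n(x)\to\infty\text{ for every }x\in V\}$$
*is null.*

Put $t_n=\sum_xZ_n(x)$ and $m_n=\min_xZ_n(x)$. For a set $U$, write $p_n(U)$ and $Z_n(U)$ for the sums over $U$. We need only configurations that arise from a finite history of positive probability, and we consider only these. Lemma 10 then still holds, with a larger constant. Markov's inequality and Borel–Cantelli along dyadic $M$ give
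$$n+P_{n+1}\le t_n^{2/3}\quad\text{for all large }n,\text{ a.s.}\tag{3}$$

The offspring numbers of successive normal particles at a vertex can be read from an i.i.d. sequence, and likewise for spine particles. Every new particle at $x$ has its parent at a neighbour of $x$. So the law of large numbers gives a deterministic $C_0$ such that, a.s. on $\mathcal E$,
$$Z_n(x)\le C_0\max_{y\sim x}Z_n(y)\quad\text{for all }x\text{ and all large }n.\tag{4}$$

## 6. Polynomial weights

Assume (P). Interpolate $w$ linearly, and set $W(z)=\int_z^\infty dv/w(v)$. Then $W(z)\le Cz/w(z)$ for $z\ge1$.

We first show that on $\mathcal E$ all local times are comparable. We then produce two such trajectories that separate in a prescribed direction, and show that this separation is impossible.

### 6.1. Local times are comparable

**Lemma 11.** *Almost surely on $\mathcal E$, $\liminf m_n/t_n>0$.*

*Proof.* Suppose the lower limit is $0$. By (3), during the $\lceil t_n^{1/4}\rceil$ generations after $n$, the total local time increases by $o(t_n)$. Over those generations,
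$$\sum_k\sum_xp_k(x)/Z_k(x)=O(\log t_n).$$
Hence there is a subsequence along which both $m_n/t_n$ and $\max_xp_n(x)/Z_n(x)$ tend to $0$.

Pass to a further subsequence along which every $Z_n(x)/m_n$ converges in $[1,\infty]$. We obtain a nonempty proper set $U\subset V$ and an integer $R$ such that, for every $\varepsilon>0$, infinitely many $n$ satisfy
$$Z_n\le Rm_n\text{ on }U,\qquad Z_n\ge m_n/\varepsilon\text{ off }U,\qquad p_n\le\varepsilon Z_n,\qquad m_n\ge1.\tag{5}$$
Let $\mathcal E_j$ be the event that $\mathcal E$ holds and the inequality in (4) holds from time $j$ onwards. There are countably many triples $(U,R,j)$. By Lévy's law, it suffices to show that, for small $\varepsilon$ and $n\ge j$, (5) implies $\mathbb P(\mathcal E_j\mid\mathcal F_n)\le1/2$. Constants below do not depend on $\varepsilon$ or $n$.

Write $m=m_n$. Let $\zeta$ be the first time $k\ge n$ at which either the inequality in (4) fails or $Z_k(y)>2Rm$ for some $y\in U$. Take $\varepsilon<1/(2R)$. Before $\zeta$, a jump from $U$ decreases the distance to $U^c$ with probability at least some $\kappa=\kappa(R)>0$. Define
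$$f(x)=\sum_{i=1}^{\operatorname{dist}(x,U^c)}(2/\kappa)^{|V|-i}.$$
Then $f=0$ off $U$. On $U$ we have $f\ge1$ and, for $n\le k<\zeta$, $Q_kf\le f-1$.

Let $x_k^*$ be the position of the spine particle, and put
$$L_k=\sum_xp_k(x)f(x)+s^2\|f\|_\infty f(x_k^*).$$
The last term compensates for the $s^2$ extra children that the spine has on average. Indeed, for $n\le k<\zeta$,
$$\mathbb E[L_{k+1}-L_k\mid\mathcal F_k]\le-p_k(U)+C\sum_{x\notin U}p_k(x)Q_k(x,U).$$
By (4) and (P), $Q_k(x,U)\le Cw(m)/w(Z_k(x))$. For $x\notin U$,
$$\sum_{k\ge n}\frac{p_k(x)}{w(Z_k(x))}\le W\big(Z_n(x)-p_n(x)\big)\le W\Big(\frac m{2\varepsilon}\Big)\le\frac{C\varepsilon^{a-1}m}{w(m)}.$$
Also $L_n\le C\varepsilon m$ and $L_k\ge p_k(U)$. Optional stopping gives
$$\mathbb E\Big[\sum_{k=n}^{\zeta}p_k(U)\,\Big|\,\mathcal F_n\Big]\le C(\varepsilon+\varepsilon^{a-1})m.$$
On $\mathcal E_j$ this sum is at least $m$. Markov's inequality finishes the proof. ∎

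Let $z(t)$ be the piecewise linear path with $z(t_n)=Z_n$, so that $\sum_xz_x(t)=t$. Suppose that $\mathbb P(\mathcal E)>0$. By Lemma 11, there are $\delta>0$ and $N_0$ such that
$$\mathcal D=\{z_x(t)\ge\delta t\text{ for all }x\text{ and all }t\ge N_0\}$$
has positive probability. We derive a contradiction.

### 6.2. A perturbed walk

Let $A$ be the adjacency matrix and $A^+$ its pseudo-inverse. Define the locally Lipschitz function
$$\Psi(v)=\operatorname{dist}(v,\operatorname{range}A)+\max(v^{\mathsf T}A^+v,0).$$
Call $f(x,y)$ *admissible* if it is symmetric, supported on edges, and has total sum zero. Write $\bar f(x)=\sum_yf(x,y)$. Products and quotients of vectors are taken coordinatewise.

**Lemma 12.** *For each $\theta\in(0,\infty)^V$ there is an admissible $f_\theta$ with $\Psi(\bar f_\theta/\theta)>0$. On any compact set of $\theta$, one can arrange that $|f_\theta|\le C$ and $\Psi(\bar f_\theta/\theta)\ge c>0$.*

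*Proof.* Let $\mathcal V=\{\bar f/\theta:f\text{ admissible}\}$. Its orthogonal complement $\mathcal N$ consists of the vectors $\theta\phi$ such that $\phi_x+\phi_y$ is constant over edges. If $V$ is not bipartite, $\mathcal N$ is spanned by $\theta$. Otherwise it is spanned by the restrictions of $\theta$ to the two sides. In either case, the form $\lambda^{\mathsf T}A\lambda$ is nondegenerate on $\mathcal N$, with exactly one positive direction.

If $A$ is singular, a nonzero vector of its kernel cannot lie in $\mathcal N$. Hence $\mathcal V\not\subset\operatorname{range}A$, which suffices.

Suppose $A$ is invertible. The form vanishes on the plane spanned by two nonadjacent vertices, so $A$ has at least two positive eigenvalues. Thus some $\lambda$ that is $A$-orthogonal to $\mathcal N$ has $\lambda^{\mathsf T}A\lambda>0$. Then $A\lambda\in\mathcal V$ and $\Psi(A\lambda)>0$.

By continuity, finitely many choices of $f$ cover any compact set of $\theta$. ∎

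For a vector $z$, write $w(z)=(w(z_x))_x$ and define
$$h(z)=w(z)^{\mathsf T}Aw(z),\qquad q_z(x,y)=\frac{A_{xy}w(z_x)w(z_y)}{h(z)},\qquad \pi_z(x)=\sum_yq_z(x,y).$$
Then $Q_n(x,\cdot)$ is proportional to $q_{Z_n}(x,\cdot)$, and $Q_n$ has stationary law $\pi_{Z_n}$.

Let $K$ be large, put $\varepsilon=K^{-2}$, and let $N$ be sufficiently large in terms of $K$. **Constants in the rest of this section do not depend on $K$ or $N$.**

Let $T$ be the first generation $n$ with $t_n\ge N$ at which either $t_n\ge3N/2$ or
$$\sum_x\big[w(Z_n(x)+2\varepsilon N)-w(Z_n(x))\big]\le w(N)/K.\tag{6}$$
Let $T'$ be the first generation with $t_n\ge t_T+\varepsilon N$.

Define a law $\tilde{\mathbb P}$ as follows. If $t_T<3N/2$ and $m_T\ge\delta N$, set $\theta=w(Z_T)/w(N)$, which lies in a fixed compact set. For $T\le n<T'$, use jump probabilities proportional to
$$q_{Z_n}(x,y)+\frac{K}{\varepsilon\sqrt N}f_\theta(x,y).$$
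Make no other change. The modified kernel has stationary law $\pi_{Z_n}+K\bar f_\theta/(\varepsilon\sqrt N)$.

Each modified jump contributes at most $CK^6/N$ to the relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$. The expected number of such jumps is at most $2(1+s^2)N$. The entropy inequality therefore gives, for every event $F$,
$$\tilde{\mathbb P}(F)\le\frac{CK^6}{\log(1/\mathbb P(F))}.\tag{7}$$

### 6.3. Averaging

Under $\mathbb P$, put $\pi(t)=\pi_{z(t)}$. Under $\tilde{\mathbb P}$, add $K\bar f_\theta/(\varepsilon\sqrt N)$ to this on $[t_T,t_{T'})$ when the modification takes place. In both cases, set
$$e(t)=z(t)-\int_N^t\pi(v)\,dv.$$
Below, $M$ ranges over $N,2N,4N,\dots$.

**Lemma 13.** *Under either law, $\mathbb E[\mathbf 1_{\mathcal D}\operatorname{osc}_{[M,2M]}e]\le C\sqrt M$.*

*Proof.* Let $I=\{n:M\le t_n\le2M\}$, and let $P^*$ be the maximum of $P_n$ and $P_{n+1}$ over $t_n\le2M$. Lemma 10 gives $\mathbb E[P^*+|I|]\le C\sqrt M$.

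Let $Q_n$ be the kernel actually used and $\pi_n=\pi(t_n)$ its stationary law. Put $G_n=(\mathrm{Id}-Q_n+\mathbf 1\pi_n)^{-1}$. When $m_n\ge\delta t_n$, the kernel is bounded below on edges, so $G_n$ is a bounded Lipschitz function of it.

On $\mathcal D$, the functions $w(z_x(t))/w(M)$ are monotone and lie between positive constants for $t\in[M,2M]$. Hence $\pi(t)$ on this interval, and $G_n$ on $I$, have total variation at most $C$. Replacing the integral by a Riemann sum gives
$$\operatorname{osc}_{[M,2M]}e\le CP^*+2\max_m\Big|\sum_{n\in I,\ n\le m}(p_n-P_n\pi_n)\Big|.$$
Since $(\mathrm{Id}-Q_n)G_n=\mathrm{Id}-\mathbf 1\pi_n$,
$$p_n-P_n\pi_n=(p_n-p_{n+1})G_n+(p_{n+1}-p_nQ_n)G_n.$$
By summation by parts, the partial sums of the first term are at most $CP^*$ in norm.

Multiply the second term by $\mathbf 1\{n\in I,\ m_n\ge\delta t_n\}$. This factor is $\mathcal F_n$-measurable and does not change the sums on $\mathcal D$. The normal particles then contribute martingale differences, of total variance at most $C\,\mathbb E\sum_{n\in I}P_n\le CM$. The spine contributes at most $C\,\mathbb E|I|$ in total expected norm. Doob's inequality completes the proof. ∎

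Put $\rho(M)=\sqrt N(M/N)^{2/3}$. Call a trajectory *good*, for the law under consideration, if it belongs to $\mathcal D$ and
$$\operatorname{osc}_{[M,2M]}e\le B\rho(M)\ \text{ for all }M,\qquad P_{n+1}\le B\sqrt N\ \text{ whenever }t_n\le2N.$$
By Lemmas 10 and 13, we can fix $B$, independently of $K$ and $N$, so that $\mathcal D\setminus\{\text{good}\}$ has probability at most $\mathbb P(\mathcal D)/8$ under each law.

**There are a $\mathbb P$-good trajectory $z$ and a $\tilde{\mathbb P}$-good trajectory $\tilde z$ with the same history up to $T$.**

To see this, fix $K$ and approximate $\mathcal D$ by an event $\mathcal H$ consisting of finitely many histories of a fixed length. By (7), we can choose $\mathcal H$ so that, for all large $N$,
$$\mathbb P(\mathcal H\,\triangle\,\mathcal D)\le\mathbb P(\mathcal D)/8,\qquad \tilde{\mathbb P}(\mathcal H\setminus\mathcal D)\le\mathbb P(\mathcal D)/8.$$
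For large $N$ we have $\mathcal H\in\mathcal F_T$, and the two laws agree on $\mathcal F_T$. The probabilities of $\mathcal H\setminus\{\text{good}\}$ under the two laws add up to at most $\mathbb P(\mathcal D)/2<\mathbb P(\mathcal H)$. So some atom of $\mathcal F_T$ has a good continuation under both laws.

Fix these two trajectories. The rest of the argument is deterministic.

### 6.4. The trajectories separate

Since $\pi_{z(t)}(x)\ge c$, we have
$$z_x(t')-z_x(t)\ge c(t'-t)-B\rho(M)\qquad(M\le t\le t'\le2M).$$
So during $[M,2M]$, the coordinate $z_x$ spends time at most $C(D+\rho(M))$ within distance $D$ of any given level. Integrate this bound over levels against $dw$. If, on a set $J\subset[M,2M]$, we have $|y(t)-z_x(t)|\le D$ and $y(t),z_x(t)\in[v_0,v_1]$, we obtain
$$\int_J|w(y(t))-w(z_x(t))|\,dt\le C\big(D+\rho(M)\big)\big(w(v_1)-w(v_0)\big).\tag{8}$$

We first check that $t_T<3N/2$. Otherwise (6) fails at all generations with $N\le t_n<3N/2$. These are spaced at most $B\sqrt N$ apart, so
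$$\sum_x\big[w(z_x(t)+3\varepsilon N)-w(z_x(t))\big]>w(N)/K\qquad(N\le t\le1.4N).$$
Integrating and using (8) gives $N/K\le C(N/K^2+\sqrt N)$, which is false for large $K$ and $N$. Thus the modification takes place, and (6) holds at $T$.

Let $t_*=t_T+2\varepsilon N\le2N$. We have $t_{T'}-t_T=\varepsilon N+O(\sqrt N)$. So the modification ends before $t_*$, and its total extra drift is $K\sqrt N\bar f_\theta+O(K^3)$.

Let $D=\max_{[t_T,t_*]}|z-\tilde z|$. By (6) and (8),
$$\int_{t_T}^{t_*}|\pi_{z(t)}-\pi_{\tilde z(t)}|\,dt\le C(D+\sqrt N)/K.$$
Consequently $D\le CK\sqrt N+CD/K$, so $D\le CK\sqrt N$. Substituting this back gives
$$\tilde z(t_*)-z(t_*)=K\sqrt N\,\bar f_\theta+O(\sqrt N).$$
Set $u_x(t)=W(z_x(t))-W(\tilde z_x(t))$ and $\eta=\sqrt N/w(N)$. Using (6) once more,
$$\frac{u(t_*)}{K\eta}=\frac{\bar f_\theta}{\theta}+O(1/K).\tag{9}$$

### 6.5. They cannot separate in this direction

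For $t\ge t_*$ define
$$\ell(t)=\int_t^\infty\frac{w(z(v))}{h(z(v))}\,dv,$$
and define $\tilde\ell$ in the same way. The integrals converge, since the integrands are $O(1/w(v))$.

We have $W(z_x(t))=\int_t^\infty dz_x/w(z_x)$ and $\pi_z(x)/w(z_x)=(Aw(z))_x/h(z)$. Therefore, for $t\in[M,2M]$ with $t\ge t_*$,
$$W(z_x(t))-(A\ell(t))_x=\int_t^\infty\frac{de_x}{w(z_x)}=O\Big(\frac{\rho(M)}{w(M)}\Big).\tag{10}$$
For the last bound, integrate by parts on each dyadic block, using the monotonicity of $1/w(z_x)$, and sum using (P). The same estimate holds for $\tilde z$.

Put $\lambda=\ell-\tilde\ell$ and $\Phi=\lambda^{\mathsf T}A\lambda$. Then $\Phi(t)\to0$ as $t\to\infty$. Abbreviate $\mathbf w=w(z(t))$ and $h=h(z(t))$, and similarly $\tilde{\mathbf w}$ and $\tilde h$. Monotonicity of $w$ gives
$$\mathbf w_xu_x\le\tilde z_x-z_x\le\tilde{\mathbf w}_xu_x.$$
Both $z(t)$ and $\tilde z(t)$ have coordinate sum $t$, so $u\cdot\mathbf w\le0\le u\cdot\tilde{\mathbf w}$. Since $h$ and $\tilde h$ are comparable to $w(M)^2$,
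$$-u\cdot\Big(\frac{\mathbf w}h-\frac{\tilde{\mathbf w}}{\tilde h}\Big)\ge\frac{c\,u\cdot(\tilde{\mathbf w}-\mathbf w)}{w(M)^2}\ge\frac{c}{w(M)^3}\sum_x|z_x-\tilde z_x|\,|\mathbf w_x-\tilde{\mathbf w}_x|.$$
Also $|\mathbf w/h-\tilde{\mathbf w}/\tilde h|\le C|\mathbf w-\tilde{\mathbf w}|/w(M)^2$. Now $\Phi'=-2(A\lambda)\cdot(\mathbf w/h-\tilde{\mathbf w}/\tilde h)$, so (10) yields
$$\Phi'(t)\ge\frac1{w(M)^3}\sum_x|\mathbf w_x-\tilde{\mathbf w}_x|\,\big(c|z_x-\tilde z_x|-C\rho(M)\big).$$
The $x$-th term can be negative only when $|z_x-\tilde z_x|=O(\rho(M))$. By (8), the negative part of $\Phi'$ has integral at most $C\rho(M)^2/w(M)^2$ on this block. Summing over blocks, and using (10) at $t_*$, gives
$$\Phi(t_*)\le C\eta^2,\qquad |A\lambda(t_*)-u(t_*)|\le C\eta.$$
Thus $v=A\lambda(t_*)/(K\eta)$ satisfies $\Psi(v)\le C/K^2$. By (9), $|v-\bar f_\theta/\theta|\le C/K$. Hence $\Psi(\bar f_\theta/\theta)\le C/K$, which contradicts Lemma 12 for large $K$. This proves the Claim under (P). ∎

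## 7. Exponential weights

Assume (E). There are $\beta>1$ and $c>0$ such that $w(j+i)\ge c\beta^iw(j)$ for all $i,j\ge0$. Let $V=\{0,\dots,L\}$ with $L\ge2$.

Call generation $n$ *vulnerable* if there is a vertex $y$ such that each neighbour of $y$ has another neighbour $y'$ with $Z_n(y')\ge Z_n(y)$. Define
$$H_n=\sum_{x=1}^{L-1}p_n(\{x-1,x,x+1\})\,\beta^{-|Z_n(x+1)-Z_n(x-1)|}.$$

**Lemma 14.** *If $n$ is vulnerable, then $\mathbb P(\mathcal E^c\mid\mathcal F_n)\ge e^{-C(1+H_n)}$.*

*Proof.* Let $y$ be as in the definition. Let $\hat{\mathbb E}$ refer to the walk in which jumps to $y$ are forbidden after time $n$. While $y$ receives no new visit, a child of a generation-$k$ particle at $x\sim y$ avoids $y$ with probability at least $\exp(-C\beta^{Z_n(y)-Z_k(y')})$, where $y'=2x-y$. By Jensen's inequality, the probability that $y$ is never visited again is at least
$$\exp\Big(-C\sum_{x\sim y}\hat{\mathbb E}\sum_{k\ge n}p_k(x)\,\beta^{Z_n(y)-Z_k(y')}\Big).$$
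The terms $k=n,n+1$ contribute at most $CH_n$. For $k\ge n+2$, all particles at $x$ have their parents at $y'$. These terms therefore contribute at most
$$(1+s^2)\,\hat{\mathbb E}\sum_{j>n}p_j(y')\,\beta^{Z_n(y)-Z_j(y')}\le(1+s^2)\sum_{i\ge1}\beta^{-i}.\qquad∎$$

**Lemma 15.** *There is a constant $H$ such that $\mathbb P(H_{n+2}>H\mid\mathcal F_n)\le1/4$ for all $n$.*

*Proof.* We use the Kolmogorov–Rogozin inequality [6]: for independent integer variables $\xi_u$,
$$\max_i\mathbb P\Big(\sum_u\xi_u=i\Big)\le C\Big(\sum_u\big(1-\max_i\mathbb P(\xi_u=i)\big)\Big)^{-1/2}.$$
Fix an interior vertex $x$. Let $j\in\{n+1,n+2\}$ be the generation in which $x\pm1$ can be occupied, and condition on $\mathcal F_{j-1}$. Let $h$ be the conditional mean of $p_j(\{x-1,x+1\})$. Put
$$Y=p_{n+2}(\{x-1,x,x+1\}),\qquad D=Z_j(x+1)-Z_j(x-1).$$
The $x$-th term of $H_{n+2}$ is $Y\beta^{-|D|}$, and $Y$ has conditional mean at most $(1+s^2)h$.

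Up to a constant, $D$ is a sum of independent contributions, one from each particle of generation $j-1$. Suppose a normal particle has on average $h_u\le1$ children at $x\pm1$. Its contribution is zero with probability at least $\mu(0)>0$. It is nonzero with probability at least $ch_u$. Indeed, from $x\pm2$ it suffices that one child jumps towards $x$, and from $x$ it suffices that there are children and all jump the same way.

Since $\sum_uh_u\ge h-1-s^2$, we get $\max_i\mathbb P(D=i\mid\mathcal F_{j-1})\le C/\sqrt{1+h}$. So for large $h$, we have $|D|>h^{1/4}$ with probability close to $1$. Together with Markov's inequality for $Y$, this shows that $Y\beta^{-|D|}$ is tight, uniformly over all histories. Sum over $x$. ∎

**Lemma 16.** *Almost surely on $\mathcal E$, there are infinitely many $n$ such that all generations in $[n,n+\log^2n]$ are vulnerable.*

*Proof.* Suppose generation $n$ is not vulnerable. Then every $y$ has a neighbour $x(y)$ among whose neighbours $y$ has strictly the largest local time. The map $y\mapsto x(y)$ is injective and moves each vertex to a neighbour. So $L$ is odd, and the map swaps $0\leftrightarrow1$, $2\leftrightarrow3$, and so on. It follows that
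$$Z_n(0)>Z_n(2)>\dots>Z_n(L-1),\qquad Z_n(1)<Z_n(3)<\dots<Z_n(L).$$
With $A=\{1,L-1\}$ and $B=\{0,L\}$, this implies
$$Z_n(B)>Z_n(A),\qquad Z_n(B)\ge t_n/(L+1).\tag{11}$$

Work on the event that $\mathcal E$ holds but the conclusion fails. By (3) and (11), $Z_n(B)\ge ct_n$ for all large $n$. By (4), also $Z_n(A)\ge ct_n$. Let $k_n$ and $k'_n$ count the normal particles of generations $n_0,\dots,n$ in $A$ and outside $A$, respectively. Since $n=o(t_n)$, eventually $k_n,k'_n\ge c_1t_n$, with $c_1>0$ deterministic.

Let $U(k)$ and $U'(k)$ be the sums of (number of children $-\,1$) over the first $k$ particles of these two kinds. They can be realized as independent centred random walks. Let $U^*(n)$ be the corresponding sum for the spine up to generation $n$. Its terms are non-negative, and $U^*(n)\sim s^2n$. Counting children gives
$$P_{n+1}=U(k_n)+U'(k'_n)+U^*(n)+O(1).\tag{12}$$
Since new particles in $B$ have their parents in $A$,
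$$Z_n(B)-Z_n(A)\le U(k_n)+U^*(n)+O(1).\tag{13}$$

Fix $K\ge1/c_1$. By Donsker's theorem and the Hewitt–Savage law, a.s. infinitely many $N$ satisfy
$$\Big|U(k)+\frac{Kk}{\sqrt N}\Big|\le\sqrt N,\qquad U'(k)\ge\frac{K^2k}{\sqrt N}-\sqrt N\qquad\text{for all }k\le N.$$
Take a large such $N$. By (12), $P_{n+1}\ge s^2n/2-3\sqrt N$ for all large $n$ with $t_n\le N$. Summing shows that $t_n\le N$ forces $n\le C\sqrt N$, with $C$ depending only on $s^2$. For $N/2\le t_n\le N$, (13) then gives
$$Z_n(B)-Z_n(A)\le(C'-Kc_1/2)\sqrt N,$$
where $C'$ also depends only on $s^2$. This is negative if $K$ was chosen large enough.

By (11), all these generations are vulnerable. By (3), there are at least $cN^{1/3}$ of them, and their indices are at most $C\sqrt N$. This contradicts the assumed failure of the conclusion. ∎

We can now finish. Put $v_n=\mathbb P(n+2\text{ is vulnerable}\mid\mathcal F_n)$. Consider the event that $n+2,n+4,\dots,n+2j$ are all vulnerable while $v_n,v_{n+2},\dots,v_{n+2j-2}\le1/2$. It has probability at most $2^{-j}$, which is summable in $n$ for $j=\lfloor(\log^2n)/2\rfloor$.

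By Borel–Cantelli and Lemma 16, $v_n>1/2$ infinitely often, a.s. on $\mathcal E$. At each such time, Lemmas 14 and 15 give
$$\mathbb P(\mathcal E^c\mid\mathcal F_n)\ge\tfrac14e^{-C(1+H)}.$$
By Lévy's law, $\mathcal E$ is null. This proves the Claim under (E), and completes the proof of Theorem 4. ∎
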